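\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Vertex-pancyclicity and panconnectedness of graphs\\ without large bipartite holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\tilde\alpha(G)$ be the least value of $a+b-1$ for which the graph $G$ has an edge between every two disjoint vertex sets of sizes $a$ and $b$. McDiarmid and Yolov extended Dirac's theorem by showing that $\delta(G)\geq\tilde\alpha(G)$ forces a Hamilton cycle. We determine the exact minimum degree, in terms of $\tilde\alpha(G)$, that forces cycles and paths of prescribed length through prescribed vertices. If $G$ has $n$ vertices, $\delta(G)\geq\tilde\alpha(G)$ and $G\neq K_{n/2,n/2}$, then every vertex lies on a cycle of each length from $4$ to $n$. If $\delta(G)\geq\tilde\alpha(G)+1$, then $G$ is vertex-pancyclic and every two vertices are joined by a path of each length from $4$ to $n-1$. Both results hold for all $n$ and are best possible.
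\end{abstract}

\section{Introduction}

Dirac \cite{dirac} proved in 1952 that a graph on $n\geq 3$ vertices with minimum degree at least $n/2$ has a Hamilton cycle. This hypothesis is now known to give much more. Bondy \cite{bondy} showed that, with the exception of $K_{n/2,n/2}$, such a graph is \emph{pancyclic}, meaning that it has a cycle of every length between $3$ and $n$. He went on to suggest \cite{meta} that sufficient conditions for Hamiltonicity should typically force pancyclicity as well.

One can also try to control where these cycles lie. A graph is \emph{vertex-pancyclic} if each of its vertices is on a cycle of every length between $3$ and $n$. It is \emph{panconnected} if any two vertices are joined by a path of every length between their distance and $n-1$. Near Dirac's threshold both properties are well understood. Cai \cite{cai} proved that Bondy's theorem holds at every vertex for all lengths other than $3$, and minimum degree $(n+1)/2$ gives vertex-pancyclicity (see Hendry \cite{hendry}). Faudree and Schelp \cite{fs} showed that minimum degree $(n+1)/2$ forces paths of all lengths from $4$ to $n-1$ between any two vertices, and Williamson \cite{williamson} showed that $(n+2)/2$ forces panconnectedness.

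These theorems concern only very dense graphs. McDiarmid and Yolov \cite{my} found a version of Dirac's condition which also applies to sparser ones. An \emph{$(a,b)$-bipartite hole} in $G$ is a pair of disjoint vertex sets, of sizes $a$ and $b$, with no edge between them. The \emph{bipartite independence number} $\tilde\alpha(G)$, also called the bipartite-hole-number, is the minimum of $a+b-1$ over all positive integers $a,b$ for which $G$ has no such hole. We always have
\[
\alpha(G)\leq\tilde\alpha(G)\leq n-\delta(G).
\]
Indeed, an independent set of size $a+b$ splits into an $(a,b)$-bipartite hole, while no graph has a $(1,n-\delta(G))$-bipartite hole. Thus $\delta(G)\geq n/2$ implies $\delta(G)\geq\tilde\alpha(G)$. McDiarmid and Yolov proved that this weaker inequality suffices for Hamiltonicity, and Dragani\'c, Munh\'a Correia and Sudakov \cite{dms} obtained the corresponding extension of Bondy's theorem.

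\begin{thm}[\cite{my,dms}]\label{thm:known}
If $G$ has $n\geq3$ vertices and $\delta(G)\geq\tilde\alpha(G)$, then $G$ is Hamiltonian. Moreover, either $G$ is pancyclic or $G=K_{n/2,n/2}$.
\end{thm}

Much less was known when vertices are prescribed. This problem was studied by Chen \cite{chen}, who proved that $\delta(G)\geq\frac{10}{3}\tilde\alpha(G)$ implies vertex-pancyclicity, provided that $\tilde\alpha(G)$ is a fixed positive fraction of $n$ and $n$ is large. Zhou, Broersma, Wang and Lu \cite{zbwl} showed that $\delta(G)\geq\tilde\alpha(G)+1$ gives a Hamilton path between any two vertices. To our knowledge, the correct thresholds for vertex-pancyclicity and for paths of the other lengths remained open. In this paper we determine both.

\begin{thm}\label{thm:vertex}
Let $G\neq K_{n/2,n/2}$ be an $n$-vertex graph with $\delta(G)\geq\tilde\alpha(G)$. Then every vertex of $G$ lies on a cycle of length $\ell$ for each $4\leq\ell\leq n$. If $\delta(G)\geq\tilde\alpha(G)+1$, then $G$ is vertex-pancyclic.
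\end{thm}

\begin{thm}\label{thm:path}
Let $G$ be an $n$-vertex graph with $\delta(G)\geq\tilde\alpha(G)+1$. Then any two distinct vertices of $G$ are joined by a path of length $\ell$ for each $4\leq\ell\leq n-1$.
\end{thm}

\noindent Neither the degree bounds nor the ranges of lengths can be improved. For $k\geq3$, add one edge inside a part of $K_{k,k}$. The resulting graph has $\delta=\tilde\alpha=k$, but the other vertices of that part lie in no triangle, and no two vertices of that part are joined by a Hamilton path. For odd $k\geq3$, add a perfect matching inside the larger part of $K_{k,k+1}$. Now $\delta=k+1$ and $\tilde\alpha=k$, but the ends of an added edge are not joined by a path of length $3$.

Deleting a vertex does not increase $\tilde\alpha$ and lowers the minimum degree by at most one. So we may delete the internal vertices of a path and apply Theorem~\ref{thm:path} to its ends. This gives the following statement, whose Hamilton cycle case for $\delta(G)\geq(n+m)/2$ goes back to Kronk \cite{kronk}.

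\begin{cor}\label{cor:path}
Let $m\geq1$ and let $G$ be an $n$-vertex graph with $\delta(G)\geq\tilde\alpha(G)+m$. Then every path with $m$ edges in $G$ is contained in a cycle of length $\ell$ for each $m+4\leq\ell\leq n$.
\end{cor}

Our proof uses P\'osa's rotations \cite{posa}. When a path is closed into a cycle by rotations, the length of the cycle is determined only up to an error of one. As in \cite{dms}, we correct this error with a triangle attached to the path, and our closing step (Lemma~\ref{lem:close}) adapts an argument from that paper so that it respects prescribed edges. The proof in \cite{dms} also deletes vertices from the path in order to move the triangle, which is not possible when vertices are prescribed. We instead keep the triangle at the very start of the path, and show that such a path can be grown one vertex at a time until few vertices remain outside it. The remaining lengths are obtained by inserting vertices directly into a cycle. Here the main point is that a suitable insertion always preserves a triangle, unless the uncovered vertices are independent, in which case no triangle is needed.

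\section{The proof}

Throughout this section $G$ is an $n$-vertex graph with no $(a,b)$-bipartite hole, where $a\leq b$, and we write $k=a+b-1$. In particular $\alpha(G)\leq k$. If $b=1$, then $G$ is complete and both theorems are obvious, so we assume that $b\geq2$. We also fix a set $F$ of edges, possibly empty, such that
\[
\delta(G)\geq k+|F|.
\]
For a path or cycle $P$, we write $|P|$ for its number of vertices. We will work with the following two structures.

\begin{defn}
A \emph{kite} is a path $P=(v_0,v_1,\ldots,v_r)$ with $r\geq2$ such that $v_0v_2\in E(G)$ and the subpath $(v_2,\ldots,v_r)$ contains every edge of $F$. The pair $\{v_0,v_1\}$ is its \emph{head} and the set $\{v_2,\ldots,v_r\}$ is its \emph{tail}.
\end{defn}

\noindent Note that exchanging $v_0$ and $v_1$ gives a kite with the same head and tail.

\begin{defn}
Let $C$ be a path or cycle containing every edge of $F$. An \emph{ear} of $C$ is a vertex $z\notin V(C)$ adjacent to both ends of some edge in $E(C)\setminus F$. We call $C$ \emph{flexible} if it has an ear.
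\end{defn}

\noindent By inserting the ear, we see that a flexible cycle $C$ gives cycles of lengths $|C|$ and $|C|+1$, both containing $V(C)$ and $F$. Our theorems will follow from the next statement.

\begin{prop}\label{prop:main}
Let $n\geq5$ and let $P$ be a kite. For every $\ell$ with $|P|<\ell\leq n$, there is a cycle of length $\ell$ which contains $F$ and the tail of $P$.
\end{prop}

\subsection{Growing a kite}

\begin{lem}\label{lem:grow}
If $P$ is a kite with $|P|\leq n-b$, then there is a kite $P'$ with the same head such that $V(P)\subseteq V(P')$ and $|P'|=|P|+1$.
\end{lem}

\begin{proof}
Write $P=(v_0,\ldots,v_r)$. Let $R$ be the set of last vertices of all kites with head $\{v_0,v_1\}$ and vertex set $V(P)$. We are done if some vertex of $R$ has a neighbour outside $P$, so suppose that none does. In particular, all neighbours of $v_r$ lie on $P$.

If $v_r$ is adjacent to $v_j$, where $j\geq2$ and $v_jv_{j+1}\notin F$, then
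$(v_0,\ldots,v_j,v_r,v_{r-1},\ldots,v_{j+1})$
is a kite, so $v_{j+1}\in R$. This gives at least $k-2$ vertices of $R\setminus\{v_2\}$, and at least $k-1$ unless $v_r$ is adjacent to both $v_0$ and $v_1$. If $v_r$ is adjacent to both, then $(v_0,v_1,v_r,v_{r-1},\ldots,v_2)$ is a kite, so $v_2\in R$ as well. Hence $|R|\geq k-1\geq a$. At least $b$ vertices lie outside $P$, so one of them has a neighbour in $R$, a contradiction.
\end{proof}

\subsection{Closing a kite}

\begin{lem}\label{lem:close}
Let $P$ be a kite.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If a vertex of the head has at least $a$ neighbours outside $P$, then the tail of $P$ lies on a flexible cycle of length $|P|$ or $|P|+1$.
\item If no such vertex exists and $|P|\geq4$, then the tail of $P$ lies on a flexible cycle of length $|P|-1$ or $|P|$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $P=(v_0,\ldots,v_r)$.

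\medskip\noindent\textbf{Part (i).}
By symmetry, we may take a set $A$ of $a$ neighbours of $v_1$ outside $P$. If $v_r$ is adjacent to some $w\in A$, then $(v_1,\ldots,v_r,w)$ is a cycle of length $|P|$ with ear $v_0$. So assume that $v_r$ has no neighbour in $A$. To a neighbour $u$ of $v_r$ assign the vertex
\[
u^*=\begin{cases}
u&\text{if }u\notin V(P),\\
v_{j+1}&\text{if }u=v_j\text{ with }j\geq2\text{ and }v_jv_{j+1}\notin F,\\
v_0&\text{if }u=v_1,\\
v_2&\text{if }u=v_0.
\end{cases}
\]
The assigned vertices are distinct, they lie outside $A$, and there are at least $k\geq b$ of them. Hence some $w\in A$ is adjacent to some $u^*$. According to the four cases above, we obtain one of the following.
\begin{itemize}\itemsep0em
\item The cycle $(v_1,\ldots,v_r,u,w)$, with ear $v_0$.
\item The cycle $(v_1,\ldots,v_j,v_r,v_{r-1},\ldots,v_{j+1},w)$, with ear $v_0$.
\item The cycle $(v_1,v_0,v_2,\ldots,v_r)$, with ear $w$ on the edge $v_0v_1$.
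\item The cycle $(v_0,v_1,v_2,\ldots,v_r)$, with ear $w$ on the edge $v_1v_2$.
\end{itemize}
The first has length $|P|+1$ and the others have length $|P|$.

\medskip\noindent\textbf{Part (ii).}
If $v_r$ is adjacent to a vertex of the head, then this vertex and the tail form a cycle of length $|P|-1$, with the other head vertex as an ear. So assume that $v_r$ is adjacent to neither $v_0$ nor $v_1$.

Let $O_1$ and $O_r$ be the sets of neighbours of $v_1$ and $v_r$ outside $P$, and put
\[
I=\{1\}\cup\{i\geq2: v_1v_i\in E(G),\ v_{i-1}v_i\notin F\}.
\]
The index $1$ accounts for the neighbour $v_0$, so $|I|+|O_1|\geq k$. Since $|O_1|\leq a-1$, we have $|I|\geq b$. Define
\[
Q_1=(v_0,v_2,\ldots,v_r)\qquad\text{and}\qquad Q_i=(v_{i-1},\ldots,v_1,v_i,\ldots,v_r)\quad\text{for }i\in I\setminus\{1\}.
\]
Each $Q_i$ is a flexible path from $v_{i-1}$ to $v_r$ which has $|P|-1$ vertices and contains the tail of $P$. Its ear is $v_1$, on the edge $v_0v_2$, if $i=1$, and is $v_0$, on the edge $v_1v_2$, otherwise. Below we never delete these two edges or an edge of $F$, so all cycles that we construct are flexible.

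If $|O_r|\geq a$, then some $w\in O_r$ is adjacent to some $v_{i-1}$ with $i\in I$, and $w$ closes $Q_i$ into a cycle of length $|P|$. So assume that $|O_r|\leq a-1$. Then at least $b\geq a$ indices $j$ satisfy $v_jv_r\in E(G)$ and $v_jv_{j+1}\notin F$. Let $J$ consist of the $a$ largest of them, and let $t=\min J$. Note that $t\geq2$.

\medskip\noindent\emph{Case A: at most $a-1$ elements of $I$ exceed $t$.}
The sets
\[
\{v_{j+1}:j\in J\}\qquad\text{and}\qquad O_1\cup\{v_{i-1}:i\in I,\ i\leq t\}
\]
are disjoint, the first has size $a$, and the second has size at least $k-(a-1)=b$. So there is an edge $v_{j+1}w$ with $j\in J$ and $w$ in the second set. Let $Q=(w,v_1,\ldots,v_r)$ if $w\in O_1$, and let $Q=Q_i$ if $w=v_{i-1}$. In both cases $Q$ starts at $w$ and ends with $(v_t,\ldots,v_r)$. Deleting $v_jv_{j+1}$ and adding $v_jv_r$ and $v_{j+1}w$ turns $Q$ into a cycle of length $|P|$ or $|P|-1$.

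\medskip\noindent\emph{Case B: at least $a$ elements of $I$ exceed $t$.}
Consider the disjoint sets
\begin{align*}
A&=\{v_{i-1}:i\in I,\ i>t\},\\
B&=\{v_r\}\cup O_r\cup\{v_{j-1}:3\leq j\leq t,\ v_jv_r\in E(G),\ v_{j-1}v_j\notin F\}.
\end{align*}
We count the neighbours of $v_r$ which do not contribute to $B$. One of them may be $v_2$, and $a-1$ of them have their index in $J\setminus\{t\}$. Each of the others is a vertex $v_j$ such that either $j>t$ and $v_jv_{j+1}\in F$, or $j\leq t$ and $v_{j-1}v_j\in F$. These edges of $F$ are distinct. As $B$ also contains $v_r$ itself,
\[
|B|\geq (k+|F|)-1-(a-1)-|F|+1=b.
\]
Hence there is an edge $v_{i-1}w$ with $v_{i-1}\in A$ and $w\in B$. If $w=v_r$, this edge closes $Q_i$ into a cycle of length $|P|-1$. If $w\in O_r$, then $w$ closes $Q_i$ into a cycle of length $|P|$. Otherwise $w=v_{j-1}$ with $3\leq j\leq t<i$, and $Q_i$ visits $v_j$ immediately before $v_{j-1}$. Deleting $v_jv_{j-1}$ and adding $v_jv_r$ and $v_{j-1}v_{i-1}$ gives a cycle of length $|P|-1$.
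\end{proof}

\subsection{The longest cycles}

Lemma~\ref{lem:grow} stops applying once fewer than $b$ vertices are left. From that point on, we insert the remaining vertices into a cycle. For a vertex $v$ on an oriented cycle, let $v^+$ denote its successor.

\begin{claim}\label{cl:insert}
Let $C$ be an oriented cycle containing $F$, and let $w\notin V(C)$ have at most $b-1$ neighbours outside $C$. Then there is a cycle $C'$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]\itemsep0em
\item $C'$ contains $F$ and every edge $vv^+$ of $C$ for which $v$ is not adjacent to $w$.
\item Either $V(C')=V(C)\cup\{w\}$, or $V(C')=V(C)\cup\{w,w'\}$ for some $w'\notin V(C)$ with $ww'\in E(C')$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $O$ be the set of neighbours of $w$ outside $C$, and let
\[
X=\{v^+: v\in V(C),\ vw\in E(G),\ vv^+\notin F\}.
\]
Then $|X|+|O|\geq k$, so $|X|\geq a$, and the set $S=X\cup O\cup\{w\}$ has at least $a+b$ vertices. There is an edge between any $a$ vertices of $X$ and the rest of $S$, so some $v^+\in X$ has a neighbour in $S$.

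If $w$ has a neighbour $v^+\in X$, replace the edge $vv^+$ by the path $(v,w,v^+)$. If some $w'\in O$ has a neighbour $v^+\in X$, replace $vv^+$ by $(v,w,w',v^+)$. Otherwise there is an edge $u^+v^+$ inside $X$, and we replace $uu^+$ and $vv^+$ by the edge $u^+v^+$ and the path $(u,w,v)$.
\end{proof}

\begin{lem}\label{lem:long}
Let $C$ be a flexible cycle with $|C|\geq n-b$. For every $\ell$ with $|C|\leq\ell\leq n$, there is a cycle of length $\ell$ containing $F$ and $V(C)$.
\end{lem}

\begin{proof}
We use induction on the size of $H=V(G)\setminus V(C)$. Let $z$ be an ear of $C$ on the edge $e=uu'$. Suppose first that $H\setminus\{z\}$ is independent. After inserting $z$ into $C$, we can add the vertices of $H\setminus\{z\}$ by Claim~\ref{cl:insert}. Each application adds exactly one vertex, so we obtain all the required lengths.

Now let $w_1w_2$ be an edge inside $H\setminus\{z\}$. We already have the lengths $|C|$ and $|C|+1$. By induction, it therefore suffices to find a flexible cycle $C'$ of length $|C|+1$ or $|C|+2$ with $V(C)\subseteq V(C')$.

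Let $T$ be the set of common neighbours of $u$ and $u'$ in $H$, so that $z\in T$. If $w_1,w_2\in T$, insert $w_1$ between $u$ and $u'$. The new cycle has the ear $w_2$ on the edge $uw_1$, and we are done.

Otherwise choose $w\in\{w_1,w_2\}\setminus T$, and if possible choose it non-adjacent to $z$. Without loss of generality $w$ is not adjacent to $u$. Orient $C$ so that $u^+=u'$. Since $|H|\leq b$, we may apply Claim~\ref{cl:insert} to $w$, and the resulting cycle $C'$ contains $e$. If some vertex of $T$ lies outside $C'$, it is an ear of $C'$.

It remains to consider the case $T\subseteq V(C')$. As $w\notin T$, we then have $T=\{z\}$, $V(C')=V(C)\cup\{w,z\}$ and $wz\in E(C')$. In particular, neither $w_1$ nor $w_2$ is in $T$, so by the choice of $w$ both are adjacent to $z$. The one different from $w$ is therefore an ear of $C'$ on the edge $wz$.
\end{proof}

\subsection{Completing the proof}

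\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $s=|P|$, and suppose first that $s\leq n-b$. By Lemma~\ref{lem:grow}, there are kites $P=P_s,P_{s+1},\ldots,P_{n-b+1}$ with a common head and nested vertex sets, where $|P_\ell|=\ell$.

Fix $\ell$ with $s<\ell\leq n-b+1$. If a head vertex has at least $a$ neighbours outside $P_\ell$, apply Lemma~\ref{lem:close}(i) to $P_{\ell-1}$. Otherwise apply Lemma~\ref{lem:close}(ii) to $P_\ell$. Either way, the tail of $P$ lies on a flexible cycle of length $\ell-1$ or $\ell$, which gives the required cycle of length $\ell$. For $\ell=n-b+1$ this flexible cycle has at least $n-b$ vertices, so Lemma~\ref{lem:long} supplies all greater lengths.

Now suppose that $s>n-b$. If $s=3$, then $b\geq3$ because $n\geq5$, so each head vertex has at least $k-2\geq a$ neighbours outside $P$. Thus one of the two parts of Lemma~\ref{lem:close} always applies to $P$. It gives a flexible cycle through the tail of $P$ whose length lies between $s-1\geq n-b$ and $s+1$, and we finish by Lemma~\ref{lem:long}.
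\end{proof}

To find a short kite to start from, we need an observation which is also used in \cite{dms}.

\begin{claim}\label{cl:independent}
If $W$ is an independent set of size $k$, then every vertex outside $W$ has at least $b$ neighbours in $W$. Consequently, any two vertices outside $W$ have a common neighbour in $W$.
\end{claim}

\begin{proof}
If $v\notin W$ has at most $b-1$ neighbours in $W$, then $W$ contains a set $A$ of $a$ non-neighbours of $v$. The sets $A$ and $(W\setminus A)\cup\{v\}$ then form an $(a,b)$-bipartite hole. The second assertion holds because $2b>k$.
\end{proof}

In both of the remaining proofs we choose $a$ and $b$ so that $k=\tilde\alpha(G)$.

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
Since $\alpha(G)\leq k$, a vertex of degree at least $k+1$ lies in a triangle. So we only need to prove the first assertion. If $n=4$, then $\delta(G)\geq k\geq2$ gives a Hamilton cycle. Let $n\geq5$, take $F=\emptyset$ and fix a vertex $x$. If $x$ lies in a triangle $v_0v_1x$, apply Proposition~\ref{prop:main} to the kite $(v_0,v_1,x)$.

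Otherwise $W=N(x)$ is independent, so $|W|=k$. If $V(G)\setminus W$ were independent too, then $G$ would be bipartite with parts of size at most $k$ and minimum degree at least $k$, that is, $G=K_{k,k}$. Hence there is an edge $v_0v_1$ outside $W$, and neither of its ends is $x$. By Claim~\ref{cl:independent}, its ends have a common neighbour $v_2\in W$. Applying Proposition~\ref{prop:main} to the kite $(v_0,v_1,v_2,x)$ gives cycles through $x$ of all lengths from $5$ to $n$. Finally, $v_0$ has at least $b\geq2$ neighbours in $W$, which gives a cycle of length $4$ through $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
We may assume that $n\geq5$. Fix distinct vertices $x$ and $y$. Adding the edge $xy$ creates no bipartite hole and no $xy$-path of length greater than $1$, so we may assume that it is present. Take $F=\{xy\}$. We need cycles through this edge of all lengths from $5$ to $n$.

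If $N(x)\setminus\{y\}$ contains an edge $v_0v_1$, apply Proposition~\ref{prop:main} to the kite $(v_0,v_1,x,y)$. By symmetry, we may therefore assume that both $W=N(x)\setminus\{y\}$ and $N(y)\setminus\{x\}$ are independent. In particular $|W|=k$.

A vertex of $W$ has degree at least $k+1\geq3$, so there is a vertex $v_0\notin W\cup\{x,y\}$. By Claim~\ref{cl:independent}, the vertices $v_0$ and $y$ have a common neighbour $w\in W$, and $v_0$ has a second neighbour $w'\in W$. Thus $(x,w',v_0,w,y)$ is a cycle of length $5$ through $xy$.

The vertex $v_0$ is not adjacent to $x$. It is not adjacent to $y$ either, since $N(y)\setminus\{x\}$ is independent and contains $w$. As its degree exceeds $|W|$, it has a neighbour $v_1\notin W\cup\{x,y\}$. Let $v_2\in W$ be a common neighbour of $v_0$ and $v_1$. Proposition~\ref{prop:main}, applied to the kite $(v_0,v_1,v_2,x,y)$, gives all lengths from $6$ to $n$.
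\end{proof}

\section{Concluding remarks}

Proposition~\ref{prop:main} allows any set $F$ of prescribed edges, at the cost of one unit of minimum degree per edge, once a kite containing them is given. It would be interesting to extend Corollary~\ref{cor:path} from paths to arbitrary linear forests. Specifically, is there an absolute constant $c$ such that, whenever $\delta(G)\geq\tilde\alpha(G)+m$, every linear forest with $m\geq1$ edges and no isolated vertices lies on cycles of all lengths from $cm$ to $n$? Our argument does not decide this. A kite needs a triangle with two vertices outside the forest, and we do not know how to proceed when there is none.

\end{document}
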